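# Limit laws for the sensitivity of long periodic orbits of chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasagna has argued that the parameter sensitivity of a period average converges to a single value over typical long periodic orbits, because the Floquet exponents do. The limiting distribution of this sensitivity is determined here for two classes of non-uniformly hyperbolic systems. For almost every chaotic quadratic map it is a Cauchy law, approached at a polynomial rate. Its width is explicit and vanishes only for observables cohomologous to a constant. For a smooth three-dimensional flow of contracting Lorenz type, the sensitivity grows in proportion to the period and has a Lévy limit after rescaling. In both cases period averages and Floquet exponents converge, so the general convergence claim is false. For the maps it can be repaired: the median sensitivity converges, and a regularized formula recovers its limit from one long orbit.

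## I. Introduction

The average of an observable over an unstable periodic orbit is a smooth function of the parameters. Its derivative can be found without the exponential growth that affects tangent calculations on chaotic trajectories [1]. Lasagna [2] proposed using one long orbit as a proxy for the chaotic state and examined thousands of such orbits of the Lorenz and Kuramoto–Sivashinsky equations. His main conclusion is that their sensitivities concentrate at one value, with a scatter of order $T^{-1/2}$ in the period $T$. He supported it with a general argument that bounds the tangent solution in terms of the Floquet exponents. That argument also requires control of the Floquet eigenfunctions uniformly in $T$, which was assumed.

The convergence theorems for the related shadowing algorithms assume uniform hyperbolicity [3,4], and their limit can differ from the response of the chaotic state [5,6]. The closest results beyond that setting concern unimodal maps. Keller and Nowicki [7] proved central limit and large deviation theorems for averages over periodic orbits. Baladi and Smania [8] showed that the tangent equation has a bounded solution on the whole interval when the perturbation satisfies a codimension-one horizontality condition, and that this condition is necessary. We know of no limit theorem for the sensitivities when it fails, as it does in the quadratic family.

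We prove that the limit is then a Cauchy law (Theorem 1) and determine exactly when its width vanishes (Theorem 2). For example, for $x\mapsto x^2+\alpha$ at $\alpha=-2$, the sensitivity of the mean of $x$ has limiting density $6/[\pi(1+36s^2)]$. Theorem 3 gives a counterexample among ordinary differential equations, the setting of Ref. [2].

The tangent solution has a dense set of singularities. The main new step is an identity that collects them all into one simple pole with a bounded coefficient. Stable laws for heavy-tailed ergodic sums are known in other settings [9,10], and our treatment of this pole combines mixing with a short-return estimate in the manner of Collet [11].

Sections II and III give the notation and the published results that we use. Section IV derives the identity, and Section V studies visits near the pole. The limit theorems are in Section VI. The Appendix relates periodic orbits to near recurrences.

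## II. Preliminaries

Let $f_\alpha$ be a smooth family of interval maps, and put $f=f_{\alpha_0}$ and $X=\partial_\alpha f_\alpha|_{\alpha_0}$. We take $f$ to be an even, real-analytic unimodal map with negative Schwarzian derivative, $f''(0)\ne0$, and all periodic orbits repelling. Let $c_k=f^k(0)$, and let $I$ be the interval with endpoints $c_1,c_2$. We assume:

- **(H1)** $|(f^k)'(c_1)|$ grows exponentially (the Collet–Eckmann condition).
- **(H2)** $|c_k|\ge C^{-1}k^{-\sigma}$ for some $\sigma>0$ and all $k\ge1$.
- **(H3)** $f(I)=I$, and every subinterval is mapped onto $I$ by some iterate.

Section VI D shows that this covers almost every chaotic quadratic map. All preimages are taken in $I$.

For a fixed point $p$ of $f^n$ in the interior of $I$, write $p_i=f^i(p)$ and $\Lambda(p)=(f^n)'(p)$. We sample these points with the probability
$$\mathbb P_n(p)\propto|\Lambda(p)|^{-1}.$$
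These are the usual weights [7,12]. The Appendix shows that they also result from closing near recurrences, which is how orbits are selected in Ref. [2].

For a $C^2$ observable $J(x,\alpha)$, with $J'=\partial_xJ$, the period average and its sensitivity are
$$\mathcal J(p)=\frac1n\sum_{i=1}^nJ(p_i,\alpha),\qquad S(p)=\frac{d\mathcal J}{d\alpha}\Big|_{\alpha_0},$$
where the orbit is continued in $\alpha$. The horizontality condition of Ref. [8] is the vanishing of
$$\tau=\sum_{k\ge0}\frac{X(c_k)}{(f^k)'(c_1)}.$$

The constants $C,K>1$ and $\theta\in(0,1)$ are independent of $n$ and may change between lines. We write $|E|$ for Lebesgue measure, $B(z,r)=(z-r,z+r)$, $B_r=B(0,r)$, and $\|\cdot\|_\beta$ for the $\beta$-Hölder norm.

## III. Elements of Collet–Eckmann theory

We use four known facts.

**(F1) Expansion** [13]. There is $\lambda>1$ such that, for all $x\in I$ and $k\ge1$,
$$|(f^k)'(x)|\ge C^{-1}\lambda^k\min_{0\le j<k}|f'(f^jx)|.$$
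Applied over many periods, this gives $|\Lambda(p)|\ge\lambda^n$.

**(F2) Invariant measure** [13–15]. There is an ergodic invariant probability $\mu$ with $C^{-1}|E|\le\mu(E)\le C|E|^{1/2}$ for Borel sets $E\subset I$. By invariance, $|f^kU|\ge C^{-1}|U|^2$ for all intervals $U\subset I$ and all $k$.

**(F3) Mixing** [7] (see also [16]). If $\nu$ is $\mu$ or normalized Lebesgue measure on $I$, then
$$\Big|\int g\,(h\circ f^k)\,d\nu-\int g\,d\nu\int h\,d\mu\Big|\le C\theta^k\|g\|_{BV}\|h\|_\infty .$$
By mollification, $\|g\|_{BV}$ can be replaced by $\|g\|_\beta$ after increasing $\theta$.

**(F4) Koebe principle** [17]. Let $\varphi$ be a diffeomorphic inverse branch of $f^k$ on $B(z,r)$, with $k\ge1$. For $x,x'\in B(z,r/2)$ and $0\le j\le k$,
$$\Big|\frac{\varphi'(x)}{\varphi'(x')}-1\Big|+|f^j\varphi(x)-f^j\varphi(x')|\le C\frac{|x-x'|}{r},\qquad|\varphi(x)|\le C|\varphi(x')|.$$
The last inequality holds because the image of $\varphi$ omits $0$.

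A *lap* of $f^k$ is a maximal open subinterval of $I$ on which $(f^k)'\neq0$. The endpoints of its image belong to $\{c_1,\dots,c_{k+2}\}$. Put
$$r_k=\min_{1\le j\le k+2}|c_j|\ge C^{-1}k^{-\sigma}.$$
The image of each lap either contains $B_{r_k}$ or misses it.

Finally, $(x_i)_{i\in\mathbb Z}$ denotes the stationary process with $x_{i+1}=f(x_i)$ and marginal $\mu$, and $\mathbb E$ denotes its expectation.

## IV. Stability and sensitivity

The deformation $v_k=dp_k/d\alpha$ is the periodic solution of $v_{k+1}=f'(p_k)v_k+X(p_k)$. Since the orbit is repelling,
$$v_k=-\sum_{N\ge0}\frac{X(p_{k+N})}{(f^{N+1})'(p_k)}.\tag{1}$$
The terms have poles at all preimages of $0$. We separate them by partial fractions.

**Lemma 1.** *There are $\beta\in(0,1)$ and functions $q_j$ on $I$, with $\|q_j\|_\beta\le C\theta^j$, such that on every periodic orbit*
$$v_k=\sum_{j\ge0}\frac{q_j(p_k)}{p_{k+j}}.\tag{2}$$
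*If $f^jy=0$, then $q_j(y)=-\tau/[f''(0)(f^j)'(y)]$. Also $q_j(0)=0$ for $j\ge1$.*

*Proof.* For $0\le j\le N$ set
$$P_{j,N}(y)=\prod_{0\le l\le N,\ l\ne j}f'(f^ly),\qquad Q_{j,N}=\frac{P_{j,N}}{\sum_{l=0}^NP_{l,N}^2}.$$
By (F1) and continuity, $\max_j|P_{j,N}|\ge C^{-1}\lambda^N$ throughout $I$. Hence $|Q_{j,N}|\le C\lambda^{-N}$ and $|Q_{j,N}'|\le CK^N$. Since $P_{j,N}(y)f'(f^jy)=(f^{N+1})'(y)$ for each $j$,
$$\frac1{(f^{N+1})'(y)}=\sum_{j=0}^N\frac{Q_{j,N}(y)}{f'(f^jy)}.$$
Substitution in (1) gives (2), with
$$q_j(y)=-\frac{f^jy}{f'(f^jy)}\sum_{N\ge j}X(f^Ny)\,Q_{j,N}(y).\tag{3}$$

The function $x/f'(x)$ is smooth on $I$. Thus the $N$th term of (3) has size $O(\lambda^{-N})$ and Lipschitz constant $O(K^N)$. Its Hölder norm is $O(\lambda^{-(1-\beta)N}K^{\beta N})$, which decays exponentially for small $\beta$.

If $f^jy=0$, then $P_{l,N}(y)=0$ for $l\ne j$. So $Q_{j,N}(y)=1/[(f^j)'(y)(f^{N-j})'(c_1)]$, and summation gives the stated value. For $j\ge1$, the product $P_{j,N}(0)$ contains the factor $f'(0)=0$. ∎

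Put $h_0(y)=J'(y)q_0(y)+y\,\partial_\alpha J(y)$ and $h_j=J'q_j$ for $j\ge1$. Along a periodic or two-sided orbit $x$, define
$$H_i=\sum_{j\ge0}h_j(x_{i-j}).$$
Inserting (2) in $S=n^{-1}\sum_k[J'(p_k)v_k+\partial_\alpha J(p_k)]$ and shifting the index gives the exact formula
$$S(p)=\frac1n\sum_{i=1}^n\frac{H_i}{p_i}.\tag{4}$$

We also use the truncation $H^m(y)=\sum_{j=0}^mh_j(f^{m-j}y)$, for which $H_i=H^m(x_{i-m})+O(\theta^m)$. All the $H_i$ and $H^m$ take values in a fixed compact interval $\mathcal H$. If $f^my=0$, Lemma 1 gives
$$H^m(y)=-\frac{\tau\,W_m(y)}{f''(0)},\qquad W_m(y)=\frac{\sum_{k=0}^m(J\circ f^k)'(y)}{(f^m)'(y)}.\tag{5}$$

## V. Close approaches to the critical point

### A. One approach

Define measures on $\mathcal H$ by
$$\kappa_m^x=\frac1{|I|}\sum_{f^my=x}\frac{\delta_{H^m(y)}}{|(f^m)'(y)|},$$
and put $b=\beta/2$.

**Lemma 2.** *The measures $\kappa_m^0$ converge weakly to a finite measure $\kappa$. Suppose that a measurable function $\Phi$ on $\mathbb R\times\mathcal H$ vanishes for $|x|>\varepsilon$, is bounded by $M$, and is $M$-Lipschitz in $h$. Then*
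$$\Big|\mathbb E\,\Phi(x_0,H_0)-\iint\Phi(x,h)\,dx\,\kappa(dh)\Big|\le CM\varepsilon^{1+b}.\tag{6}$$

*Proof.* Take $M=1$. A change of variables gives
$$\iint\Phi\,d\kappa^x_m\,dx=\frac1{|I|}\int_I\Phi(f^my,H^m(y))\,dy.$$
Discard the terms $h_j$ with $j>m/2$, both here and in $H_0$. Applying (F3) with $g=1$ to the first $\lceil m/2\rceil$ iterates shows that the integral equals $\mathbb E\,\Phi(x_0,H_0)+O(\theta^{m/2})$.

Every preimage under $f^m$ of a point of $B_{r_m}$ lies on an inverse branch defined on all of $B_{r_m}$. The mass of $\kappa_m^x$ is a probability density in $x$, so by (F4) it is at most $C/r_m$ on $B_{r_m/2}$. Moving from $0$ to such an $x$ changes each weight by a factor $1+O(|x|/r_m)$, and each value of $H^m$ by $O((|x|/r_m)^\beta)$. Therefore, for $\varepsilon<r_m/2$,
$$\Big|\mathbb E\,\Phi(x_0,H_0)-\iint\Phi\,dx\,d\kappa_m^0\Big|\le C\big(\theta^{m/2}+r_m^{-2}\varepsilon^{1+\beta}\big).\tag{7}$$

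Apply (7) for $m$ and $m+1$, with $\varepsilon=\theta^{m/4}$ and $\Phi=1_{B_\varepsilon}(x)\psi(h)$. It shows that $\kappa_m^0-\kappa_{m+1}^0$ is exponentially small in the norm dual to bounded Lipschitz functions. Hence $\kappa_m^0$ converges exponentially fast in that norm.

For small $\varepsilon$, taking $m$ to be a large multiple of $\log(1/\varepsilon)$ in (7) proves (6). For $\varepsilon$ bounded below, (6) is trivial. ∎

Define
$$\rho_0=\kappa(\mathcal H),\qquad\gamma=\pi\int|h|\,d\kappa=\frac{\pi|\tau|}{|f''(0)|\,|I|}\lim_{m\to\infty}\sum_{f^my=0}\frac{|W_m(y)|}{|(f^m)'(y)|}.\tag{8}$$
Lemma 2 gives
$$\mu(B_\varepsilon)=2\rho_0\varepsilon+O(\varepsilon^{1+b}),\qquad\mu(B_\varepsilon)\le C\varepsilon,\tag{9}$$
and $\rho_0>0$ by (F2). Let
$$\chi_\varepsilon(x)=\frac{x}{\max(x^2,\varepsilon^2)},$$
which equals $1/x$ for $|x|\ge\varepsilon$.

**Lemma 3.** *The limit $S_\infty=\lim_{\varepsilon\to0}\mathbb E[H_0\chi_\varepsilon(x_0)]$ exists. For $|s|\le1$,*
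$$\mathbb E\,e^{\mathrm isH_0/x_0}=1+\mathrm isS_\infty-\gamma|s|+O(|s|^{1+b}).\tag{10}$$

*Proof.* The double integral in (6) vanishes for functions odd in $x$. Apply (6) to $h/x$ on the shell $\varepsilon'<|x|\le\varepsilon$, where $\varepsilon'\ge\varepsilon/2$, and to $hx/\varepsilon^2$ on $B_\varepsilon$. Both expectations are $O(\varepsilon^b)$. Summing over dyadic shells proves that $S_\infty$ exists and that
$$\mathbb E[H_0/x_0;\,|x_0|>\varepsilon]=S_\infty+O(\varepsilon^b).$$

For $s>0$ let $\Phi=e^{\mathrm ish/x}-1-(\mathrm ish/x)1_{|x|>s}$. Apply (6) on the shells $\varepsilon/2<|x|\le\varepsilon$ with $\varepsilon=2^ks$. We may take $M=Cs^2/\varepsilon^2$ for $k\ge1$ and $M=Cs/\varepsilon$ for $k\le0$. The errors sum to $O(s^{1+b})$.

The imaginary part of $\Phi$ is odd and integrable in $x$. The real part has integral $\int_{\mathbb R}(\cos(sh/x)-1)\,dx=-\pi s|h|$. This proves (10) for $s>0$, and conjugation gives $s<0$. ∎

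### B. Repeated approaches

Put $u(x)=\min\{1,1/(n|x|)\}$.

**Lemma 4.** *Fix $A>0$. Let $\zeta:I\to\mathbb C$ satisfy $|\zeta|=1$, $\|\zeta\|_\beta\le n^A$ and $|\zeta-1|\le M\,u\circ f^L$, for some $M\ge1$ and $L\ge0$. With $z=\mathbb E[\zeta(x_0)-1]$,*
$$\Big|\mathbb E\prod_{i=1}^n\zeta(x_i)-e^{nz}\Big|\le C_AM^2\frac{(\log n)^{2\sigma+3}}{n}.$$

*Proof.* Choose $m=O(\log n)$ with $n^A\theta^m\le n^{-2}$, and put $r=r_m$. We claim that, for $1\le k\le m$ and all $\varepsilon,\varepsilon'>0$,
$$\mu(B_\varepsilon\cap f^{-k}B_{\varepsilon'})\le C\varepsilon\varepsilon'r^{-2}+Cn^{-2}.\tag{11}$$
If either radius is at least $r/2$, this follows from (9).

Otherwise, consider the inverse branches $\varphi$ of $f^k$ on $B_r$ for which $\varphi(B_{\varepsilon'})$ meets $B_\varepsilon$. By (F4), the disjoint intervals $\varphi(B_{r/2})$ lie in $B_{C\varepsilon}$, and $\varphi(B_{\varepsilon'})$ occupies a fraction $O(\varepsilon'/r)$ of each. The set in (11) thus has length $O(\varepsilon\varepsilon'/r)$. By (F3) and the bound on the mass of $\kappa_m^x$, every $E\subset B_{r/2}$ satisfies $\mu(E)\le C|E|/r+C\theta^m$. This proves (11).

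Integrating (9) and (11) over the level sets of $u$ gives
$$\mathbb E\,u(x_0)\le\frac{C\log n}n,\qquad\mathbb E[u(x_0)u(x_k)]\le\frac{C(\log n)^{2\sigma+2}}{n^2}.$$

Let $w_N=\mathbb E\prod_{i=1}^N\zeta(x_i)$. By stationarity,
$$w_{N+1}-w_N=\mathbb E\Big[(\zeta(x_0)-1)\prod_{i=1}^N\zeta(x_i)\Big].$$
Delete the factors with $1\le i\le m$, at a cost of at most $M^2\sum_{k\le m}\mathbb E[u(x_0)u(x_k)]$. Factor the expectation by (F3), at cost $O(n^{-2})$. Restore the deleted factors, at a cost of at most $mM^2(\mathbb E\,u(x_0))^2$.

Since $\operatorname{Re}z\le0$, we have $|e^z-1-z|\le|z|^2$. Therefore
$$w_{N+1}=e^zw_N+O\big(M^2n^{-2}(\log n)^{2\sigma+3}\big).$$
Iterating from $w_0=1$, with $|e^z|\le1$, completes the proof. ∎

## VI. Results

### A. Sampling of long periodic orbits

The following lemma transfers statements from chaotic to periodic orbits. It is proved in the Appendix.

**Lemma 5.** *The total weight $\sum_p|\Lambda(p)|^{-1}$ tends to $1$. For each $A>0$ there is $\ell=O(\log n)$ such that, for large $n$, the point $p\sim\mathbb P_n$ and the process $(x_i)$ can be coupled so that*
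$$|p_i-x_i|\le n^{-A}\qquad(\ell\le i\le n)$$
*with probability at least $1-n^{-A}$.*

The law $\mathbb P_n$ is $f$-invariant. Hence Lemma 5 and (9) give $\mathbb P_n(|p_i|<\delta)\le C\delta$ for all $i$ and all $\delta\ge n^{-3}$.

Given $A\ge4$ and $L=O(\log n)$, let $\Omega_n$ be the event that the coupling succeeds and that $|p_i|$ and $|x_i|$ are

- at least $n^{-3}$ for $1\le i\le n$, and
- at least $n^{-1/2}$ for $1\le i\le\ell+L$.

By a union bound, the complement of $\Omega_n$ has probability $O(n^{-1/2}\log n)$.

### B. Statistics of sensitivities

**Theorem 1.** *Assume (H1)–(H3), sample $p$ from $\mathbb P_n$, and let $n\to\infty$.*

*(a) In probability, $\mathcal J\to\int J\,d\mu$ and $n^{-1}\log|\Lambda|\to\int\log|f'|\,d\mu>0$.*

*(b) If $\gamma>0$, then*
$$\sup_{s\in\mathbb R}\Big|\mathbb P_n(S\le s)-\frac12-\frac1\pi\arctan\frac{s-S_\infty}\gamma\Big|\le Cn^{-b/3}.$$
*If $\gamma=0$, then $S\to S_\infty$ in probability.*

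*(c) In either case, the regularized sensitivity*
$$S^{\rm reg}(p)=\frac1n\sum_{i=1}^n\frac{H_i\,p_i}{\max(p_i^2,1/n)}$$
*converges to $S_\infty$ in probability.*

By (3), $S^{\rm reg}$ is computed from the orbit alone.

*Proof.* (a) On $\Omega_n$, the averages of $J$ and of $\log|f'|$ along $p$ and along $x$ differ by $O(n^{-1}\log^2n)$. Birkhoff's theorem applies, since $\log|f'|$ is integrable by (9). Positivity follows from $|\Lambda|\ge\lambda^n$.

For (b) take $\varepsilon=n^{-3}$, and for (c) take $\varepsilon=n^{-1/2}$. Choose $L=O(\log n)$ with $\theta^L\le n^{-5}$, and define
$$Y=H^L\cdot(\chi_\varepsilon\circ f^L),\qquad\tilde S=\frac1n\sum_{i=1}^nY(x_{i-L}).$$
Then $\|Y\|_\beta\le n^{A_0}$ for some $A_0$. Along any orbit,
$$Y(x_{i-L})=H_i\chi_\varepsilon(x_i)+O(n^{-2}).$$

Take $A\ge4$ in Lemma 5 with $\beta A\ge A_0+2$. On $\Omega_n$, compare $\tilde S$ term by term with (4) in case (b), or with $S^{\rm reg}$ in case (c). The first $\ell+L$ terms are $O(n^{1/2})$, and the others differ by $O(n^{-2})$. The averages thus differ by $O(n^{-1/2}\log n)$, and it suffices to study $\tilde S$.

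For $|t|\le n$, the function $\zeta=e^{\mathrm itY/n}$ satisfies Lemma 4 with $M=C(1+|t|)$.

(b) By (9), $z=\mathbb E\,e^{\mathrm itH_0/(nx_0)}-1+O((1+|t|)n^{-3})$. Lemmas 3 and 4 give
$$\big|\mathbb E\,e^{\mathrm it\tilde S}-e^{\mathrm itS_\infty-\gamma|t|}\big|\le C(1+t^2)n^{-b}.$$
This proves convergence in law, including the case $\gamma=0$.

The left side is also at most $Cn^3|t|$, because $|\tilde S|\le Cn^3$. For $\gamma>0$, apply Esseen's smoothing inequality [18] with cutoff $n^{b/3}$, using this second bound for $|t|\le n^{-4}$. The distribution functions then differ by at most
$$C\big[n^{-1}+(\log n+n^{2b/3})n^{-b}+n^{-b/3}\big]=O(n^{-b/3}).$$

(c) By (9), $\mathbb E\chi_\varepsilon(x_0)^2\le C/\varepsilon$. For fixed $t$, Taylor expansion gives
$$nz=\mathrm it\,\mathbb E[H_0\chi_\varepsilon(x_0)]+O(n^{-1/2})\to\mathrm itS_\infty .$$
Lemma 4 completes the proof. ∎

The median of $S$ therefore tends to $S_\infty$, and its interquartile range tends to $2\gamma$. The mean over any fixed number of independent long orbits has the same limit law as a single orbit.

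### C. Width of the distribution

**Theorem 2.** *The width $\gamma$ is zero if and only if $\tau=0$, or $J(\cdot,\alpha_0)=a+g\circ f-g$ on $I$ for a constant $a$ and a continuous function $g$.*

In the second case all periodic orbits have the same average. The proof uses inverse branches, as is customary in Livšic theory [19].

*Proof.* By (8) we may assume $\tau\ne0$.

*Step 1: a criterion for $\gamma=0$.* The proof of Lemma 1 shows that $|(f^j)'|\ge C^{-1}\lambda^j$ on $f^{-j}(0)$. So there is a fixed $C_0$ such that
$$|W_m(y)-W_k(z)|\le C_0\lambda^{-k}\quad\text{if }f^{m-k}y=z,\ f^kz=0.\tag{12}$$
We claim that $\gamma=0$ if and only if
$$|W_k(z)|\le C_0\lambda^{-k}\quad\text{whenever }f^kz=0.\tag{13}$$
Sufficiency follows from (8), as the masses of $\kappa_m^0$ are bounded.

If (13) fails at $z$, then (12) bounds $|W_m(y)|$ away from zero for all $m\ge k$ and $y\in f^{-(m-k)}(z)$. Let $U_m\ni z$ be the pullback of $B_{r_m/2}$ by $f^k$, so that $|U_m|\ge K^{-k}r_m$. By (F4) and (F3),
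$$\sum_{f^{m-k}y=z}\frac1{|(f^m)'(y)|}\ge\frac{|f^{-(m-k)}U_m|}{Cr_m}\ge\frac{\mu(U_m)-C\theta^{m-k}}{Cr_m}.$$
By (F2) and (H2), the right side has a positive lower limit. Hence $\gamma>0$.

*Step 2: contracting branches.* Take a neighbourhood $U$ of the interior fixed point on which $f$ has a contracting inverse branch $U\to U$. By (H3), $f^kU=I$ for some $k$.

For $x\in\operatorname{int}I$, the function $f^k-x$ changes sign at some point of $U$. This point is not critical, because all critical points of $f^k$ are local extrema. Thus $x$ has a neighbourhood $V$ with inverse branches $\varphi_j$ of $f^j$ such that $f\circ\varphi_{j+1}=\varphi_j$ and $\varphi_j'\to0$ uniformly and exponentially. The function
$$\omega_V=\sum_{j\ge1}(J\circ\varphi_j)'$$
is continuous on $V$. For $z\in V$ with $f^kz=0$, (5) gives
$$\lim_{j\to\infty}W_{k+j}(\varphi_jz)=W_k(z)+\frac{\omega_V(z)}{(f^k)'(z)}.\tag{14}$$

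*Step 3: construction of $g$.* Suppose that (13) holds. The left side of (14) vanishes, so
$$\omega_V(z)=-\sum_{i=0}^k(J\circ f^i)'(z),$$
whatever branches were chosen. Preimages of $0$ are dense. The $\omega_V$ therefore define one continuous function $\omega$ on $\operatorname{int}I$, and $(\omega\circ f)f'=\omega+J'$ away from $0$.

If $g$ is a primitive of $\omega$, then $J+g-g\circ f$ is constant on each side of $0$. Letting $x\to0^\pm$ shows that $g$ has a finite limit at $c_1$ and that the two constants agree. Letting $x\to c_1$ then extends $g$ continuously to $c_2$.

*Step 4: the converse.* Suppose $J=a+g\circ f-g$. Telescoping on $V$ gives
$$g(x)-g(x')=\sum_{j\ge1}[J(\varphi_jx)-J(\varphi_jx')],$$
so $g'=\omega_V$. The function $J+g=a+g\circ f$ is even near $0$, so $J'(0)+g'(0)=0$. Then (5) gives $W_k(z)=-g'(z)/(f^k)'(z)$. The limit in (14) is zero, and (12) yields (13). ∎

### D. The quadratic family

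**Corollary.** *For almost every $\alpha\in[-2,1/4]$ such that $x^2+\alpha$ has no attracting cycle, the attractor is a cycle of $k\ge1$ intervals, and the conclusions of Theorem 1 hold for its periodic points of period $kn$. The width is positive for every $C^2$ observable whose averages differ on two periodic orbits in the attractor.*

*Proof.* Avila and Moreira [20] proved (H1) and (H2) for almost every such parameter. These maps are finitely renormalizable, and the last renormalization $f^k$ satisfies (H3) on its core [17]. It inherits (H1) and (H2). Apply Theorems 1 and 2 to $f_\alpha^k$ and the observable $k^{-1}\sum_{i<k}J\circ f_\alpha^i$.

Levin [21] proved that, for a quadratic map, the sum $\sum_{j\ge0}1/(f^j)'(c_1)$ is nonzero whenever it converges absolutely. Thus $\tau\neq0$. Since $\tau=\lim_m\partial_\alpha f_\alpha^m(0)/(f^{m-1})'(c_1)$, the corresponding constant for $f_\alpha^k$ is $(f^{k-1})'(c_1)\tau\ne0$. ∎

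When $k=1$, the observable $J=x$ qualifies. The fixed point $(1-\sqrt{1-4\alpha})/2$ equals the mean $-1/2$ of the two-cycle only at $\alpha=-3/4$.

At $\alpha=-2$ the constants for $J=x$ can be evaluated. Here $d\mu=dx/(\pi\sqrt{4-x^2})$, so $\rho_0=1/(2\pi)$, and $\tau=1-\sum_{j\ge1}4^{-j}=2/3$. By (3), $h_0$ is even and all other $h_j$ are odd. The symmetry of $\mu$ gives $S_\infty=0$ and
$$\int h\,d\kappa=\lim_{\varepsilon\to0}\frac{\mathbb E[H_0;\,|x_0|<\varepsilon]}{2\varepsilon}=\rho_0h_0(0)=-\frac1{6\pi}.$$
The substitution $y=2\cos\phi$ shows that $|(f^j)'|\ge2^j$ on $f^{-j}(0)$. Hence $W_m>0$, and $\kappa$ is carried by $h\le0$. Thus $\gamma=1/6$, which gives the density stated in the Introduction.

### E. A three-dimensional flow

We use the geometric construction of contracting Lorenz flows [22,23]. Fix $\alpha_0>-2$ such that $x^2+\alpha_0$ satisfies (H1)–(H3). Such parameters have positive measure [16,20].

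In the box $|x|\le3$, $|y|,|z|\le1$, take
$$\dot x=x,\qquad\dot y=-6y,\qquad\dot z=-2z.$$
The section is $z=1$, $|y|\le1$, $|x|\le x_*$, where $x_*$ lies strictly between $|\alpha_0|$ and the positive fixed point of $f$. A point of the section with $x\neq0$ reaches a face $x=\pm3$ after time $\log(3/|x|)$. Its other coordinates are then $(y',z')=(y(x/3)^6,(x/3)^2)$.

Two disjoint flow tubes, depending smoothly on $\alpha$, return it in a fixed time to the point $(9z'+\alpha,\pm(\frac12+y'))$ of the section. The return map and return time are
$$\Pi(x,y)=\Big(x^2+\alpha,\ \operatorname{sgn}(x)\big[\tfrac12+y(x/3)^6\big]\Big),\qquad t_0-\log|x|.$$
The two branches have disjoint images inside the section and positive Jacobians. The tubes can therefore be embedded in $\mathbb R^3$, one with a half twist relative to the usual model. This gives a smooth family of vector fields.

Since $\Pi$ contracts in $y$, each periodic point $p$ determines one periodic orbit of the flow. Its unstable multiplier is $\Lambda(p)$, and its period is $T=nt_0-\sum_i\log|p_i|$.

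Now let $J\in C^2(\mathbb R^3)$, let $\mathcal J$ be its time average over this orbit, and let $S=d\mathcal J/d\alpha$. Put $\bar t=t_0-\int\log|x|\,d\mu$. Let $J_\infty$ be the long-time average of $J$ on almost every trajectory from the section.

**Theorem 3.** *Under $\mathbb P_n$, $T/n\to\bar t$ and $\mathcal J\to J_\infty$ in probability, and the two nontrivial Floquet exponents converge in probability to nonzero constants. However,*
$$\frac ST\ \longrightarrow\ -\frac{\pi\tau\rho_0^2\,[J_\infty-J(0)]}{\bar t^{\,2}}\;\frac1{Z^2}\quad\text{in law},$$
*where $Z$ is standard normal. In particular, $|S|\to\infty$ in probability whenever $J_\infty\ne J(0)$, as happens for $J=x^2+y^2+z^2$.*

*Proof.* *Step 1: one return.* Let $G(x,y,\alpha)$ be the integral of $J-J(0)$ over one return. We show that $G$ and its first derivatives are bounded on each half of the section. This is clear for the part in the tubes.

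In the box, take $x>0$; the case $x<0$ is the same. The contribution of $J(xe^t,0,0)-J(0)$ is
$$\int_x^3[J(\xi,0,0)-J(0)]\,\frac{d\xi}{\xi},$$
which has the required bounds. The remaining integrand is $O(e^{-2t})$, its first derivatives in $(x,y)$ are $O(e^{-t})$, and the moving endpoint contributes $O(|x|)$.

*Step 2: averages and exponents.* The contracting recursion for $y$ makes $y_i$ a function of the past of $(x_i)$. Thus $G(x_i,y_i,\alpha_0)$ is stationary and ergodic, and $J_\infty=J(0)+\mathbb EG/\bar t$.

On $\Omega_n$, the points $p_i$ and $x_i$ have the same sign for $\ell\le i\le n$. Their $y$ coordinates therefore differ by $O(n^{-A}+2^{\ell-i})$. Birkhoff's theorem and Theorem 1(a) give the limits of $T/n$ and of $\mathcal J=J(0)+T^{-1}\sum G$. They also give the limits of the exponents $T^{-1}\log|\Lambda|$ and $6T^{-1}\sum\log|p_i/3|$, which are respectively positive and negative.

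*Step 3: the dominant sum.* Let $D=\sum_{i=1}^np_i^{-2}$. By (9), the probability that $x_0^{-2}>s$ is asymptotic to $2\rho_0s^{-1/2}$. A sum of $n$ independent copies, divided by $n^2$, therefore converges to the Lévy variable $2\pi\rho_0^2/Z^2$ [18].

Apply Lemma 4 to $\zeta=\exp(\mathrm itn^{-2}\chi_\varepsilon^2)$ with $\varepsilon=n^{-3}$, for which $|\zeta-1|\le(2+|t|)u$. Since $e^{nz}-(1+z)^n\to0$, the same limit holds along $(x_i)$. On $\Omega_n$ with $A=10$, the sums along $p$ and $x$ differ by $O(n\log n)$. Hence
$$D/n^2\to2\pi\rho_0^2/Z^2\quad\text{in law}.\tag{15}$$

*Step 4: the sensitivity.* By Lemma 1, $q_0(0)=-\tau/2$ and $q_j(0)=0$ for $j\ge1$. Equation (2) then gives
$$\Big|\sum_k\frac{v_k}{p_k}+\frac\tau2D\Big|+\sum_k|v_k|\le C\sum_{k,j}\frac{\theta^j}{|p_k|^{1-\beta}|p_{k+j}|}\le C\sum_k|p_k|^{\beta-2}\le Cn^{\beta/2}D^{1-\beta/2}.$$
The last two steps use Young's inequality with periodicity, and Hölder's inequality. By (15), the right side is $o(n^2)$ in probability. Thus
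$$\frac{dT}{d\alpha}=-\sum_k\frac{v_k}{p_k}=\frac\tau2D+o(n^2).$$

Contraction in $y$ gives $\sum|dy_k/d\alpha|\le C\sum|v_k|$ on the periodic orbit. By Step 1, $d(\sum G)/d\alpha=o(n^2)$ in probability. Finally,
$$\frac ST=\frac1{T^2}\frac{d}{d\alpha}\sum G-\frac{\mathcal J-J(0)}{T^2}\frac{dT}{d\alpha},$$
and the limit follows from (15) and Step 2. We have $\rho_0>0$, and $\tau\neq0$ as in the Corollary. ∎

## VII. Conclusions

Convergence of period averages and Floquet exponents does not imply convergence of sensitivities. An orbit of length $n$ typically comes within a distance of order $1/n$ of a fold. By (4), one such visit changes the sensitivity by an amount of order one, while its effect on the exponent is negligible. When the visit is also a slow passage near an equilibrium, as in Theorem 3, its effect on the sensitivity is of order $n$.

For the maps studied here, the median sensitivity converges, and Theorem 1(c) obtains its limit from one orbit. We do not claim that this limit is a derivative of the chaotic average.

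The theorems do not cover the classical Lorenz or Kuramoto–Sivashinsky equations, and they do not contradict the finite-period computations of Ref. [2]. They refute the general conclusion drawn from them. Whether homoclinic tangencies produce a Cauchy limit, and hence a floor for the interquartile range in systems such as the Kuramoto–Sivashinsky equation, is left open.

## Appendix: Periodic orbits and near recurrences

We prove Lemma 5. Let $R_n(x)$ be the distance from $f^nx$ to the boundary of the image of the lap of $f^n$ containing $x$. Put $R=n^{-A_1}$ and $\eta=R^2$, with $A_1$ large.

*Step 1: periodic points with $R_n<R$ have small weight.* Let $d(p)=\min_i|p_i|$. For large $k$, both ends of the lap of $f^{kn}$ containing $p$ reach $0$ before time $kn$. Each side of its image is therefore an iterate of an interval joining some $p_i$ to $0$. This image is contained in the image of the lap of $f^n$ containing $p$. By (F2),
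$$R_n(p)\ge C^{-1}d(p)^2.\tag{16}$$

Suppose that $p$ is the point of its orbit closest to $0$. If $|p|\le r_n/2$, then $R_n(p)\ge r_n/2$. Otherwise (16) applies. In both cases $R_n(p)\ge R_*:=C^{-1}r_n^2$.

By (F4), the pullback of $B(p,R_*/2)$ around $p$ has length at least $C^{-1}R_*/|\Lambda(p)|$ and lies in $B_{C|p|}$. These pullbacks are disjoint, because a lap contains at most one fixed point of $f^n$ when all periodic points are repelling. The closest points lying in $B_\delta$ thus have total weight $O(\delta/r_n^2)$. An orbit has at most $n$ points, so (16) gives
$$\sum_{R_n(p)<R}|\Lambda(p)|^{-1}\le C\epsilon_n,\qquad\epsilon_n:=nR^{1/2}r_n^{-2}.\tag{17}$$

*Step 2: near recurrences become stationary.* Let $\nu$ be Lebesgue measure on $\{x\in I:|f^nx-x|<\eta\}$, divided by $2\eta$. Choose $\ell=O(\log n)$ with $\theta^\ell\le\eta^4$.

Partition $I$ into intervals $\Delta$ of length comparable to $\eta^2$. Let $\Delta^+$ and $\Delta^-$ be the sets of points within $\eta$ of some point of $\Delta$ and of every point of $\Delta$, respectively. For a Borel set $E$, the number $\nu(f^{-\ell}E)$ lies between the two quantities
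$$\frac1{2\eta}\sum_\Delta|\Delta\cap f^{-\ell}E\cap f^{-n}\Delta^\pm|=\int_E\Big(\sum_\Delta\frac{|\Delta|}{2\eta}1_{\Delta^\pm}\Big)\circ f^{n-\ell}\,d\mu+O(\theta^\ell\eta^{-3}),$$
where the equality follows from (F3). The sum in parentheses is bounded, and it equals $1+O(\eta)$ outside the $\eta$-neighbourhood of $\partial I$. By (F2),
$$\sup_E|\nu(f^{-\ell}E)-\mu(E)|\le C\eta^{1/2}.\tag{18}$$

*Step 3: closing.* For a periodic point with $R_n(p)\ge R$, let $\varphi_p$ be the inverse branch of $f^n$ fixing $p$, and set
$$V_p=\varphi_p\big(\{z\in B(p,3\eta):|z-\varphi_pz|<\eta\}\big).$$
These intervals lie in distinct laps. The function $z-\varphi_pz$ vanishes at $p$ and has derivative $1+O(\lambda^{-n})$. By (F4),
$$\nu(V_p)=\frac{1+O(R)}{|\Lambda(p)|},\qquad|f^ix-p_i|\le CR\quad(x\in V_p,\ 0\le i\le n).\tag{19}$$

Conversely, suppose that $|f^nx-x|<\eta$, $R_n(x)\ge2R$ and $\min_{i<n}|f^ix|\ge\lambda^{-n/2}$. By (F1) and (F4), the inverse branch through $x$ has derivative $O(\lambda^{-n/2})$ on $B(f^nx,R)$. It maps the closure of $B(f^nx,2\eta)$ into itself. Its fixed point $p$ satisfies $R_n(p)\ge R$, and $x\in V_p$.

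If $R_n(x)<2R$, then $f^nx$ is within $2R$ of $\{c_1,\dots,c_{n+2}\}$. By (18) and (F2), this event has $\nu$-measure $O(nR^{1/2})$. By (F2), the set where $\min_{i<n}|f^ix|<\lambda^{-n/2}$ has $\nu$-measure $O(n\lambda^{-n/4}/\eta)$. The intervals $V_p$ thus carry all of $\nu$ except $O(\epsilon_n)$. Together with (17)–(19), this gives
$$\sum_p|\Lambda(p)|^{-1}=1+O(\epsilon_n).$$

*Step 4: coupling.* Draw $p$ from $\mathbb P_n$ and, if $R_n(p)\ge R$, draw $x$ uniformly from $V_p$. The law of $x$ is within $O(\epsilon_n)$ of $\nu$ in total variation. By (18), $f^\ell x$ can be made equal to a variable $x_\ell$ of law $\mu$, except with probability $O(\epsilon_n)$. Extend $x_\ell$ to the stationary process. By (H2), both $C\epsilon_n$ and $CR$ are below $n^{-A}$ when $A_1$ is large enough. The second estimate in (19) completes the proof. ∎
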